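\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ko}{\mathcal O}
\newcommand{\kh}{\mathcal H}
\newcommand{\LL}{\mathbb L}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Obstructions via free presheaves]{Obstructions to deforming
complexes via free presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the theorem of Huybrechts and Thomas that a perfect
complex extends over a square zero thickening exactly when the product of its
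truncated Atiyah class with the truncated Kodaira--Spencer class vanishes.
After resolving the complex by free presheaves, its differential is a single
matrix. We lift the entries and show that the square of the lifted matrix
represents the product.
\end{abstract}

\maketitle

\section{Introduction}

Obstruction classes for deforming objects of a derived category were
constructed by Lieblich \cite{Lieb} and Lowen \cite{Lowen}. Huybrechts and
Thomas \cite{HT} showed that the obstruction is the product of an Atiyah class
and a Kodaira--Spencer class, as it is for modules by work of Illusie
\cite{Ill}. They used this to construct virtual cycles on moduli spaces of
complexes. The purpose of this note is to give a simpler proof of their
theorem.

Let $X_0\subset X$ be a closed subscheme whose ideal $I$ has square zero. Fix a
closed embedding of $X$ in a smooth scheme $A$, and write
$J\subset J_0\subset\ko_A$ for the ideals of $X$ and $X_0$. The truncated
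cotangent complex of $X_0$ is
$$
\LL_{X_0}=\big(J_0/J_0^2\xrightarrow{\ d_A\ }\Omega_A|_{X_0}\big),
$$
in degrees $-1$ and $0$. A perfect complex $E_0$ on $X_0$ has a truncated
Atiyah class, and the thickening has a truncated Kodaira--Spencer class,
$$
A(E_0)\in\Ext^1_{X_0}(E_0,E_0\otimes\LL_{X_0}),\qquad
\kappa(X_0/X)\in\Ext^1_{X_0}(\LL_{X_0},I).
$$
We use the definitions of \cite{HT}, which are recalled in Section
\ref{sect:classes}.
\medskip

\noindent{\bf Theorem} (Huybrechts--Thomas). {\it Let
$i\colon X_0\hookrightarrow X$ be a closed embedding of separated noetherian
schemes over a field, with ideal $I$ satisfying $I^2=0$, and suppose that $X$
embeds in a smooth scheme. A perfect complex $E_0$ on $X_0$ is isomorphic to
the derived pull-back $i^*E$ of a perfect complex $E$ on $X$ if and only if the
class
$$
\varpi(E_0):=(\id_{E_0}\otimes\kappa(X_0/X))\circ A(E_0)\ \in\
\Ext^2_{X_0}(E_0,E_0\otimes I)
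$$
is zero.}
\medskip

Over a ring there is a classical way to deform a complex. One takes a free
resolution and lifts its differential to a matrix $d$. Then $d^2$ is a cocycle
with entries in $I$, and if it is a coboundary $dh+hd$, the corrected matrix
$d-h$ is a differential. This argument does not apply directly to a scheme,
because sheaves do not have enough projectives.

However, \emph{presheaves} on the affine open subsets do have enough
projectives, and maps between the free ones are matrices whose entries can be
lifted. So we run the classical argument with presheaves, on all of $X$ at
once, and sheafify at the end. The equality $\varpi(E_0)=[d^2]$ then comes down
to the matrix identity
$$
(y-x)y+x(y-x)=y^2-x^2,
$$
in which $x$ and $y$ are the two pull-backs to $A\times A$ of a lift of $d$
to $A$.
\smallskip

The proof in \cite{HT} also lifts a differential, but only in the affine case
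\cite[Sect.~3.2]{HT}. In order to globalise, it introduces a universal
obstruction class, analyses the cone of $i^*i_*E_0\to E_0$, and determines
which classes in $\Ext^1_X(i_*E_0,i_*(E_0\otimes I))$ define deformations
\cite[Lem.~3.1, Lem.~3.2, Thm.~3.3]{HT}. We neither use nor reprove these
results. The passage from affine to general schemes is made instead by Lemma
\ref{lem:ext}, a direct consequence of Serre's vanishing theorem.

Other approaches are known. Lowen \cite{Lowen} lifts differentials of complexes
of injectives along flat deformations of abelian categories. Gabber's
construction, described in \cite{BC,LO}, and the treatment of ringed topoi in
\cite{Stacks} give an obstruction class which must then be compared with
$\varpi(E_0)$. The product formula can also be reached through derived
algebraic geometry; see \cite[Sect.~16.2]{SAG}, \cite{STV} and
\cite[Sect.~6]{Ri}. In the proof below, a single cocycle both computes the
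product and obstructs the deformation, and only ordinary rings and complexes
appear.

The ingredients have precedents. The argument over a ring is the ``naive
approach'' of \cite[Sect.~3.1]{BC}. Projective resolutions over a diagram of
Stein or affine subsets are used by Buchweitz and Flenner \cite{BuFl} to
construct Atiyah classes and to study deformations of modules, and by Meazzini
\cite{Me} to deform a sheaf over Artin rings. Lemma \ref{lem:ext} is an
elementary version of their comparison results. Langholf \cite[Thm.~3.4]{La}
found a \v Cech cocycle with five components for the truncated Atiyah class of
a complex of vector bundles. Up to sign, the formula in Theorem \ref{thm:square}
consists of his last two. His other three involve transition functions, which
for us are absorbed in the differential. Our contribution is to combine these
ideas into a direct proof of the Theorem in its full generality.
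\medskip

{\bf Notation.} Schemes are separated and noetherian over a field $k$, and
$D(Y)$ is the derived category of all $\ko_Y$-modules. Sheaves on closed
subschemes of $A$ are regarded as sheaves on $A$. Functors applied to the
objects $E$, $E'$, $E_0$ of derived categories are derived, while tensor
products of explicit complexes are taken termwise. We write
$i_\Delta\colon X_0\to X_0\times X_0$ for the diagonal and $\pi_1,\pi_2$ for
the projections.

Besides basic homological algebra we use three standard facts.
\begin{itemize}
\item[(a)] Quasi-coherent sheaves on an affine scheme have no higher cohomology
(Serre).
\item[(b)] An object of $D(Y)$ with bounded quasi-coherent cohomology is
isomorphic to a bounded complex of quasi-coherent sheaves
\cite[II.7.19]{RD}.
\item[(c)] An object of $D(Y)$ is perfect if and only if it has bounded
coherent cohomology and finite Tor-amplitude \cite[2.2.8, 2.2.12]{TT}.
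\end{itemize}

\section{Free presheaves and the Atiyah class}

\subsection{Free models}\label{sect:free}
Let $Y\subset A$ be a closed subscheme. By a \emph{presheaf on $Y$} we mean a
presheaf of $\ko_Y$-modules on the partially ordered set of affine open subsets
$U\subset A$. Kernels, cokernels, sums and tensor products of presheaves are
formed on each $U$ separately. Every sheaf defines a presheaf. The left adjoint
of this functor is sheafification $M\mapsto M^\sharp$. It preserves stalks, so
it is exact and commutes with tensor products.

Given a family of affine open sets $U_\lambda$, the \emph{free presheaf} with
one generator $e_\lambda$ over each $U_\lambda$ is
$$
P(V)=\bigoplus_{\lambda\,:\,V\subset U_\lambda}e_\lambda\,\ko_Y(V).
$$
It satisfies $\Hom(P,M)=\prod_\lambda M(U_\lambda)$. Hence free presheaves are
projective, and every presheaf is a quotient of a free one. The stalks of $P$
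are free, so $P^\sharp$ is flat.

A map $f$ between free presheaves is the same as a matrix:
$$
f(e_\mu)=\sum_\lambda e_\lambda f_{\lambda\mu},\qquad
f_{\lambda\mu}\in\ko_Y(U_\mu),
$$
where the sum is finite and involves only those $\lambda$ with
$U_\mu\subset U_\lambda$. Composition is matrix multiplication, the entries
being restricted to smaller open sets where necessary. As $U_\mu$ is affine,
the maps $\ko_A(U_\mu)\to\ko_X(U_\mu)\to\ko_{X_0}(U_\mu)$ are onto. Keeping the
same generators and lifting the nonzero entries, we see that \emph{free
presheaves and the maps between them lift from $X_0$ to $X$, and from $X$
to $A$.}

Call a complex $M$ of presheaves \emph{quasi-coherent} if its cohomology
presheaves are quasi-coherent sheaves. By flatness of $\ko_A(U)\to\ko_A(V)$,
this says that
\begin{equation}\label{eq:qc}
M(U)\otimes_{\ko_A(U)}\ko_A(V)\longrightarrow M(V)
\end{equation}
is a quasi-isomorphism for all affine open sets $V\subset U$.

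\begin{definition}
A \emph{free model} of a perfect complex $E$ on $Y$ is a bounded above,
quasi-coherent complex $P$ of free presheaves on $Y$, together with an
isomorphism $P^\sharp\cong E$ in $D(Y)$.
\end{definition}

Free models exist: represent $E$ by a bounded complex of quasi-coherent sheaves
using (b), view this as a complex of presheaves, and take a free resolution.

\begin{lem}\label{lem:ext}
Let $P,P'$ be free models of perfect complexes $E,E'$ on $Y$, and let $F$ be a
quasi-coherent sheaf on $Y$. Then $P'\otimes F$ is quasi-coherent, and
sheafification gives isomorphisms
$$
H^n\Hom^\bullet(P,P'\otimes F)\ \cong\ \Ext^n_Y(E,E'\otimes F).
$$
\end{lem}

\begin{proof}
For $P'$, the map \eqref{eq:qc} is a quasi-isomorphism between bounded above
complexes of free $\ko_Y(V)$-modules. It therefore remains one after tensoring
with $F(V)$, which shows that $M:=P'\otimes F$ is quasi-coherent.

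The complex $M^\sharp$ represents $E'\otimes F$, so it has bounded cohomology.
Choose a quasi-isomorphism $M^\sharp\to N$ to a bounded below complex of
injective $\ko_Y$-modules. For affine $U$, quasi-coherence and (a) give
$$
H^n(M(U))=\Gamma(U,\kh^n(M^\sharp))=H^n(N(U)).
$$
So $M\to N$ is a quasi-isomorphism of complexes of presheaves. Since $P$ is a
bounded above complex of projectives, it follows that
$$
\Hom^\bullet(P,M)\longrightarrow\Hom^\bullet(P,N)=\Hom^\bullet(P^\sharp,N)
$$
is a quasi-isomorphism. The last complex computes $\Ext^*_Y(E,E'\otimes F)$.
\end{proof}

\subsection{The two classes}\label{sect:classes}
We recall the definitions from \cite[Sect.~2]{HT}. Let $I_{\Delta_A}$ be the
ideal of the diagonal in $A\times A$. On $X_0\times X_0$ consider the complex
$$
C=\Big(i_{\Delta*}(J_0/J_0^2)\xrightarrow{\ \partial\ }
I_{\Delta_A}|_{X_0\times X_0}\xrightarrow{\ \partial\ }\ko_{X_0\times X_0}\Big)
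$$
in degrees $-2,-1,0$. The first map is $f\mapsto1\otimes f-f\otimes1$, and the
second is induced by the inclusion of the ideal. The definition of the Atiyah
class presupposes the following fact \cite[Lem.~2.2]{HT}, so we include its
proof.

\begin{lem}\label{lem:C}
The restriction map $\epsilon\colon C\to i_{\Delta*}\ko_{X_0}$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
This is clear away from the diagonal, so we work on $U\times U$ with $U$
affine. Put $S=\ko_A(U)$, $R=S/J_0$ and $T=R\otimes_kS$. The sequence
$0\to I_{\Delta_A}\to S\otimes_kS\to S\to0$ splits over the left factor $S$, so
$R\otimes_SI_{\Delta_A}$ is the kernel $K$ of the multiplication $T\to R$. As
$k$ is a field, $L=R\otimes_kJ_0$ is an ideal of $T$, and it lies in $K$. The
second map of $C$ is thus $K/KL\to T/L$. Its cokernel is $T/K=R$, and its
kernel is
$$
L/KL=L\otimes_TR=R\otimes_SJ_0=J_0/J_0^2.
$$
Here $f\in J_0$ corresponds to $1\otimes f$, which equals
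$1\otimes f-f\otimes1$ in $T$.
\end{proof}

Let $a\colon C\to i_{\Delta*}\LL_{X_0}[1]$ be the identity in degree $-2$ and,
in degree $-1$, the restriction of the projection
$I_{\Delta_A}\to I_{\Delta_A}/I_{\Delta_A}^2=\Omega_A$, which sends
$1\otimes f-f\otimes1$ to $d_Af$. (As in \cite{HT}, we take the differential of
$\LL_{X_0}[1]$ to be $d_A$. Other conventions change $\varpi(E_0)$ by at most a
sign.)

\begin{definition}
The \emph{truncated Atiyah class} $A(E_0)$ is obtained by applying the functor
$R\pi_{2*}(\pi_1^*E_0\otimes\,\cdot\,)$ to the morphism
$$
a\circ\epsilon^{-1}\colon\ i_{\Delta*}\ko_{X_0}\longrightarrow
i_{\Delta*}\LL_{X_0}[1].
$$
The \emph{truncated Kodaira--Spencer class}
$\kappa(X_0/X)\colon\LL_{X_0}\to I[1]$ is the projection
$J_0/J_0^2\to J_0/J=I$ in degree $-1$, and zero in degree $0$.
\end{definition}

\subsection{The product is the square of a lifted differential}
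Let $(P_0,d_0)$ be a free model of $E_0$. Choose any lift $d$ of the matrix
$d_0$ to $X$, and any lift $\delta$ of $d$ to $A$, both of degree one. Since
$d_0^2=0$, the entries of $d^2$ lie in $I$ and those of $\delta^2$ lie in
$J_0$. Let $d_A\delta$ be the matrix obtained by differentiating the entries of
$\delta$. These three matrices define maps
$$
d^2\colon P_0^n\to P_0^{n+2}\otimes I,\qquad
\delta^2\colon P_0^n\to P_0^{n+2}\otimes J_0/J_0^2,\qquad
d_A\delta\colon P_0^n\to P_0^{n+1}\otimes\Omega_A|_{X_0}.
$$

\begin{thm}\label{thm:square}
The class $A(E_0)$ is represented by $(\delta^2,d_A\delta)$, and $\varpi(E_0)$
is represented by $d^2$.
\end{thm}

\begin{proof}
Let $G$ be a bounded complex of sheaves on $X_0\times X_0$ which is exact away
from the diagonal. Then $H=\pi_1^*P_0^\sharp\otimes G$ represents
$\pi_1^*E_0\otimes G$ and is also exact there. So
$H\to i_{\Delta*}i_\Delta^{-1}H$ is a quasi-isomorphism, where $i_\Delta^{-1}$
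is the topological inverse image. Since $\pi_2\circ i_\Delta=\id$, we obtain,
naturally in $G$,
$$
R\pi_{2*}(\pi_1^*E_0\otimes G)\ \cong\ P_0^\sharp\otimes i_\Delta^{-1}G.
$$
On the right, the tensor product is formed using functions on the first factor
of $X_0\times X_0$, and the $\ko_{X_0}$-module structure comes from the second.
Thus $A(E_0)$ is given by the diagram
$$
P_0^\sharp\xleftarrow{\ \id\otimes\epsilon\ }
P_0^\sharp\otimes i_\Delta^{-1}C\xrightarrow{\ \id\otimes a\ }
P_0^\sharp\otimes\LL_{X_0}[1].
$$
We take the differential on $P_0^\sharp\otimes i_\Delta^{-1}C^{-j}$ to be
$\partial+(-1)^jd_0$.

The left hand arrow has an explicit section $s$. Let $x=\delta\otimes1$ and
$y=1\otimes\delta$ be the two pull-backs of the matrix $\delta$ to $A\times A$.
Consider
$$
s_0=\id,\qquad s_1=y-x,\qquad s_2=\delta^2
$$
as matrices with entries in $C^0$, $C^{-1}$ and $C^{-2}$ respectively, and
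define $s$ on the generators of $P_0$ by
$s(e_\mu)=\sum_{j,\lambda}e_\lambda\otimes(s_j)_{\lambda\mu}$. Applying $d_0$
after $s_j$ multiplies this matrix on the left by $x$, while applying $d_0$
before $s_j$ multiplies it on the right by $y$. So $s$ is a chain map, because
\begin{align*}
s_0y-xs_0&=y-x=\partial s_1,\\
s_1y+xs_1&=y^2-x^2=\partial s_2,\\
s_2y-xs_2&=\delta^3-\delta^3=0.
\end{align*}
The last line uses that both $x$ and $y$ act as $\delta$ on
$C^{-2}=i_{\Delta*}(J_0/J_0^2)$.

Since $(\id\otimes\epsilon)\circ s=\id$, the class $A(E_0)$ is represented by
$(\id\otimes a)\circ s=(\delta^2,d_A\delta)$. Composing with $\kappa(X_0/X)$
discards $d_A\delta$ and reduces $\delta^2$ modulo $J$, which gives $d^2$.
\end{proof}

\section{Deformations}

\subsection{Existence}
For a free presheaf $P$ on $X$, put $P_0=P/IP$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow P_0\otimes I\longrightarrow P\longrightarrow P_0
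\longrightarrow0.
\end{equation}
A map $P\to P'$ of free presheaves whose matrix has entries in $I$ is the same
as a map $P_0\to P_0'\otimes I$. The product of two such matrices is zero.

\begin{lem}\label{lem:perf}
Let $P$ be a bounded above complex of free presheaves on $X$. Then $P$ is a
free model of a perfect complex $E$ if and only if $P_0$ is a free model of a
perfect complex on $X_0$. The latter is then $i^*E$.
\end{lem}

\begin{proof}
By flatness, $P_0^\sharp$ is the derived pull-back of $P^\sharp$. If $P$ is a
free model, then $P_0=P\otimes\ko_{X_0}$ is quasi-coherent by Lemma
\ref{lem:ext}, so it is a free model of $i^*E$.

Conversely, let $P_0$ be a free model. By Lemma \ref{lem:ext} and perfectness,
the outer terms of \eqref{eq:ses} are quasi-coherent with bounded coherent
cohomology. Hence so is $P$, by the long exact sequence and the five lemma
applied to \eqref{eq:qc}. For any $\ko_X$-module $F$, the complex
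$P^\sharp\otimes F$ is an extension of $P_0^\sharp\otimes(F/IF)$ by
$P_0^\sharp\otimes IF$. So $P^\sharp$ inherits finite Tor-amplitude from
$P_0^\sharp$, and it is perfect by (c).
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $E_0\cong i^*E$ with $E$ perfect, and let $(P,d)$ be a free model
of $E$. By Lemma \ref{lem:perf}, $P_0$ is a free model of $E_0$. Its
differential has the lift $d$, so $\varpi(E_0)=[d^2]=0$ by Theorem
\ref{thm:square}.

Conversely, suppose that $\varpi(E_0)=0$. Take a free model $(P_0,d_0)$ of
$E_0$, and lift it to a graded free presheaf $P$ on $X$ with an endomorphism
$d$ of degree one. By Theorem \ref{thm:square} and Lemma \ref{lem:ext}, $d^2$
is a coboundary in $\Hom^\bullet(P_0,P_0\otimes I)$. That is, $d^2=dh+hd$ for a
matrix $h$ of degree one with entries in $I$. As $h^2=0$,
$$
(d-h)^2=d^2-dh-hd=0.
$$
So $(P,d-h)$ is a complex which reduces to $(P_0,d_0)$. By Lemma
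\ref{lem:perf}, its sheafification is a perfect complex $E$ with
$i^*E\cong E_0$.
\end{proof}

\subsection{The set of deformations}
The same method gives the complement to the Theorem stated in
\cite[Cor.~3.4]{HT}. By a \emph{deformation} of $E_0$ we mean a perfect complex
$E$ on $X$ with an isomorphism $i^*E\cong E_0$. Isomorphisms of deformations
are required to induce the identity of $E_0$.

\begin{cor}
If $\varpi(E_0)=0$, the isomorphism classes of deformations of $E_0$ form a
torsor under $\Ext^1_{X_0}(E_0,E_0\otimes I)$.
\end{cor}

\begin{proof}
Let $E,E'$ be deformations with free models $(P,d)$ and $(P',d')$, and write
$D$ for the differential of $\Hom^\bullet(P,P')$. By Lemma \ref{lem:ext}, the
identity of $E_0$ is represented by a chain map $P_0\to P_0'$, unique up to
homotopy. Lift it to a graded map $f\colon P\to P'$. Then $Df=d'f-fd$ is a
cocycle with entries in $I$. The other possible choices of $f$ are the maps
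$f+Dh+g$, where $h$ has degree $-1$ and $g$ has degree $0$ and entries in $I$.
So $Df$ runs through all the representatives of a single class
$$
c(P,P')\in H^1\Hom^\bullet(P_0,P_0'\otimes I)=\Ext^1_{X_0}(E_0,E_0\otimes I).
$$
This class vanishes if and only if $f$ can be chosen to be a chain map. By
Lemma \ref{lem:ext} on $X$, that happens if and only if some morphism $E\to E'$
induces the identity of $E_0$. Any such morphism is an isomorphism, by
\eqref{eq:ses} and the five lemma.

The Leibniz rule $D(f'f)=(Df')f+f'(Df)$ gives $c(P,P'')=c(P,P')+c(P',P'')$.
Hence $c(P,P')$ depends only on the isomorphism classes of the two
deformations, and $c(P,\,\cdot\,)$ is injective on isomorphism classes. It is
also surjective. Indeed, if $\eta\in\Hom^1(P_0,P_0\otimes I)$ is a cocycle,
then $P'=(P,d+\eta)$ is a free model of a deformation by Lemma \ref{lem:perf},
and taking $f=\id$ shows that $c(P,P')=[\eta]$.
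\end{proof}

\begin{remark}
For $X$ over a base $B$, the relative classes of \cite[Sect.~2.6]{HT} are
defined by factoring $\kappa(X_0/X)$ through $\LL_{X_0}\to\LL_{X_0/B}$, and by
composing $A(E_0)$ with the same map. Their product is therefore again
$\varpi(E_0)$, so the relative form of the Theorem \cite[Sect.~3.4]{HT} follows
as well.
\end{remark}

\end{document}
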